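\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\eC}{\mathcal{C}}
\newcommand{\eF}{\mathcal{F}}
\newcommand{\eH}{\mathcal{H}}
\newcommand{\eT}{\mathcal{T}}
\newcommand{\eV}{\mathcal{V}}
\newcommand{\eW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mon}{\mathrm{mon}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Four}{Four}
\DeclareMathOperator{\FT}{FT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\sw}{sw}

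\title{The exact range of Wang's Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The Fourier--Deligne transform is an equivalence on all constructible complexes on a vector bundle $V$, but its kernel exists only in positive characteristic. Laumon's homogeneous transform \cite{Laumon} exists in every characteristic, but only for $\Gm$-equivariant complexes. Wang \cite{Wang} studied a functor $\Four_B$ whose definition needs neither restriction. His main theorem says that, over a field, $\Four_B$ is an equivalence on monodromic \'etale complexes. He also found a second subcategory $\eC_V$ on which it is an equivalence, and noted that it is not fully faithful in general.

The monodromic transform has since been developed over stacks \cite{BBMY}, on rigid analytic varieties \cite{Zhou1}, and for mixed Hodge modules \cite{Virk}. Khan \cite{Khan} extended Laumon's transform to derived vector bundles and to general six-functor formalisms, remarking that his argument also applies to Wang's version. In positive characteristic, Zhou \cite{Zhou2} obtained a Fourier equivalence for rational \'etale motives on derived vector bundles, monodromic or not, from the Artin--Schreier motive (see also \cite{CHS}). In this note we determine what $\Four_B$ does to an arbitrary complex, and we deduce exactly how far Wang's theorem extends.

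In \S\ref{sect:adj} we prove an inversion formula for $\Four_B$ with an explicit error term. It holds for every object, on any derived vector bundle, over any base, and for sheaf theories as general as motivic spectra. In \S\ref{sect:prop} we show, in the same generality, that $\Four_B$ lifts to an equivalence between \emph{all} complexes on $V$ and complexes on $V^\vee$ equipped with a splitting of a canonical boundary map. On monodromic objects the error term vanishes and the splitting is unique, so we obtain Wang's equivalence in this generality.

In \S\ref{sect:conv} we prove the converse of Wang's theorem, one object at a time: \emph{a constructible \'etale complex $M$ is monodromic if and only if $\Four_B$ is bijective on all the groups $\Hom(M,M(a)[b])$.} Thus every full subcategory stable under shifts and twists on which $\Four_B$ is fully faithful, including $\eC_V$, consists of monodromic complexes. This can be compared with the theorem of Ito and Takeuchi \cite{IT} that a regular holonomic $\mathcal D$-module with regular Fourier transform is monodromic. We make no claim about a converse for motives. Finally, one might hope that some other functor extends the monodromic transform to an equivalence on all constructible complexes in every characteristic. We show in \S\ref{sect:char0} that no such functor exists in characteristic $0$.

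\subsection{Acknowledgements}
Wang attributes the definition of $\Four_B$ to Drinfeld. Our starting point, Lemma \ref{lem:factor}, is \cite[Proposition 3.4]{Wang}, and our main external input is the theorem of Laumon and Khan recalled in \S\ref{sect:LK}. The functor $\omega$ below is a relative form of Deligne's fiber functor \cite{Katz}. Lemma \ref{lem:contract} is a version of the contraction lemma \cite{Verdier, Springer, Khan}, with the usual homotopy proof. The unipotent local systems in the appendix are those used by Beilinson \cite{Beilinson} to construct nearby cycles.

\subsection{Notation and terminology}
Let $D$ be a topological weave in the sense of \cite{Khan}. This is a six-functor formalism with values in stable $\infty$-categories which satisfies localization, homotopy invariance, and Poincar\'e duality for smooth morphisms. Examples are \'etale and $\ell$-adic sheaves (with $\ell$ invertible), Betti sheaves, motives, and motivic spectra. We write $\one$ for the unit object. As in \cite{Khan}, if $D$ lacks \'etale descent then Artin stacks are required to have atlases with Nisnevich-local sections.

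Let $S$ be a derived Artin stack. Let $V\to S$ be a derived vector bundle, i.e., the total space of a perfect complex, of virtual rank $d$, and let $V^\vee$ be its dual. The proofs are the same as for an ordinary vector bundle on a scheme.

For any $Y$, let $j:\Gm\times Y\hookrightarrow\bbA^1\times Y$ be the inclusion, $h:\bbA^1\times Y\to Y$ the projection, and $\pr_2=h\circ j$. Put
\[ \omega=h_*j_!:D(\Gm\times Y)\to D(Y). \]
For $n\in\bbZ$, define $\theta(n):\Gm\times V\to V$ by $(\lambda,v)\mapsto\lambda^nv$, and define two endofunctors of $D(V)$ by
\[ \Theta^{\pm}M=\omega(\theta(\pm1)^*M). \]
They take cohomology along the orbits, with compact support at one end only.

We call $M\in D(V)$ \emph{weakly equivariant} if $\theta(n)^*M\cong\pr_2^*M$ for some $n\ge1$. The integer $n$ need not be invertible on $S$, and inverting $\lambda$ gives the same isomorphism for $-n$. Let $D_\mon(V)$ be the thick subcategory generated by the weakly equivariant objects.

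\section{The functor $\Four_B$ and its adjoint}\label{sect:adj}

Let $B=u_*\one$, where $u$ is the inclusion of the complement of the section $1$ in $\bbA^1_S$. Let $\pr$, $\pr^\vee$ and $\mu$ be the maps from $V^\vee\times_SV$ to $V$, $V^\vee$ and $\bbA^1_S$ given by the projections and the pairing. Wang's functor $F=\Four_{V/S,B}$ and its right adjoint $G$ are
\[ F(M)=\pr^\vee_!(\pr^*M\otimes\mu^*B)[d],\qquad
G(N)=\pr_*\,\eH om(\mu^*B,\pr^{\vee,!}N)[-d]. \]
This section is devoted to the following inversion formula.

\begin{thm}\label{thm:inv}
For all $M\in D(V)$ and $N\in D(V^\vee)$, the unit and the counit fit into functorial exact triangles
\[ \Theta^-M\to M\to GF(M),\qquad FG(N)\to N\to\Theta^+N(1)[2]. \]
\end{thm}

\subsection{The homogeneous transform}\label{sect:LK}
Let $\Psi$ be the $*$-pushforward of $\one$ along the open embedding $S=[\mathbb G_{m,S}/\Gm]\hookrightarrow[\bbA^1_S/\Gm]$. For a derived vector bundle $E$ over $S$, the homogeneous transform is
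\[ \FT_E:D([E/\Gm])\to D([E^\vee/\Gm]),\qquad
K\mapsto\pr^\vee_!(\pr^*K\otimes\mu^*\Psi)[-1], \]
where the three maps are now the induced maps of quotient stacks. We use two facts, due to Laumon \cite{Laumon} for $\ell$-adic sheaves on ordinary bundles and to Khan \cite[\S1.3, \S1.5]{Khan} in general:
\begin{enumerate}
\item[(H1)] $\FT_E$ is an equivalence.
\item[(H2)] For a linear map $\phi:E'\to E$, one has $\FT_E\circ\,\phi_!\cong\phi^{\vee,*}\circ\FT_{E'}$.
\end{enumerate}

Put $W=V\times\bbA^1$, $\eV=[V/\Gm]$ and $\eW=[W/\Gm]$. The projection $q:\eW\to\eV$ is a line bundle. Let $i$ be its zero section. The complement of $i$ is the open embedding $\nu:V\hookrightarrow\eW$ given by $v\mapsto(v,1)$, and $p=q\circ\nu$ is the quotient map. We use $\eV^\vee,\eW^\vee,q',i',\nu',p'$ for the same objects on the dual side, except that we normalize $\nu'(\xi)=(\xi,-1)$. Set $T=\FT_W[d+1]$.

Three lemmas will reduce the theorem to the localization triangles on $\eW$ and $\eW^\vee$.

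\begin{lem}\label{lem:factor}
We have $F\cong\nu'^*\,T\,\nu_!$, and hence $G\cong\nu^*\,T^{-1}\nu'_*$.
\end{lem}
\begin{proof}
By base change and the projection formula, $\nu'^*T\nu_![-d]$ is the integral transform whose kernel is the restriction of $\mu^*\Psi$ to $V^\vee\times_SV$. On this open substack the pairing is $(\xi,v)\mapsto\langle v,\xi\rangle-1$, followed by the smooth map $\bbA^1_S\to[\bbA^1_S/\Gm]$. By smooth base change, $\Psi$ pulls back to $j_*\one$ on $\bbA^1_S$, and $j_*\one$ pulls back to $B$ under $x\mapsto x-1$.
\end{proof}

The functor $q^*$ is fully faithful by homotopy invariance. By Poincar\'e duality, $q^!$ differs from $q^*$ by an invertible object pulled back from $\eV$. So $q^!$ is also fully faithful, with the same essential image. The same holds for $q'$.

\begin{lem}\label{lem:swap}
The equivalence $T$ carries the essential image of $i_*$ onto that of $q'^!$, and the essential image of $q^*$ onto that of $i'_*$.
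\end{lem}
\begin{proof}
The duals of $i$ and $q$ are $q'$ and $i'$. Thus (H2) gives $\FT_Wi_*\cong q'^*\FT_V$ and $\FT_Vq_!\cong i'^*\FT_W$. Taking right adjoints in the second isomorphism gives $q^!\FT_V^{-1}\cong\FT_W^{-1}i'_*$. Both claims follow because $\FT_V$ is an equivalence.
\end{proof}

\begin{lem}\label{lem:Theta}
We have $\Theta^-\cong p^*q_*\nu_!$ and $\Theta^+\cong p^*q_!\nu_*$, and likewise on $V^\vee$. In particular, $\theta(1)^*\Theta^\pm M\cong\pr_2^*\Theta^\pm M$ for every $M$.
\end{lem}
\begin{proof}
After base change along the smooth map $p$, the map $q$ becomes $h:\bbA^1\times V\to V$ and $\nu$ becomes $j$. The resulting map $\Gm\times V\to V$ to the source of $\nu$ is $\theta(-1)$, since $(v,t)=t\cdot(t^{-1}v,1)$. Hence
\[ p^*q_*\nu_!M\cong h_*j_!\theta(-1)^*M,\qquad p^*q_!\nu_*M\cong h_!j_*\theta(-1)^*M. \]
For any $P$ on $\Gm\times V$, the object $h_!j_*P$ is the direct image from $\bbP^1\times V$ of the extension of $P$ by $*$ at $0$ and by $!$ at $\infty$. The involution $\iota(t)=t^{-1}$ exchanges $0$ and $\infty$, so $h_!j_*P\cong h_*j_!\iota^*P$. This identifies the second object above with $\Theta^+M$. On $V^\vee$, use the coordinate $-t$ in place of $t$.
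\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
By Lemma \ref{lem:factor}, the adjunction $(F,G)$ is the composite of $(\nu_!,\nu^*)$, $(T,T^{-1})$ and $(\nu'^*,\nu'_*)$. The first two have invertible units. The triangle $i'_*i'^!\to\id\to\nu'_*\nu'^*$ therefore shows that the fiber of $M\to GF(M)$ is
\[ \nu^*\,(T^{-1}i'_*i'^!\,T)\,\nu_!M. \]
Now $i'_*i'^!$ is the right adjoint projection onto the essential image of $i'_*$. By Lemma \ref{lem:swap}, its conjugate $T^{-1}i'_*i'^!T$ is the right adjoint projection onto the essential image of $q^*$, which is $q^*q_*$. So the fiber is $p^*q_*\nu_!M\cong\Theta^-M$.

Similarly, the last two adjunctions have invertible counits, and the triangle $\nu_!\nu^*\to\id\to i_*i^*$ shows that the cone of $FG(N)\to N$ is
\[ \nu'^*\,(T\,i_*i^*\,T^{-1})\,\nu'_*N. \]
By Lemma \ref{lem:swap}, the functor in parentheses is the left adjoint projection onto the essential image of $q'^!$, which is $q'^!q'_!$. So the cone is $p'^!q'_!\nu'_*N$. The $\Gm$-torsor $p'$ has trivial relative tangent bundle, so $p'^!\cong p'^*(1)[2]$, and we conclude by Lemma \ref{lem:Theta}.
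\end{proof}

\begin{rem}
For $V=\bbA^1$ and $M=1_!\one$, one finds $\Theta^-M=j_!\one$. The boundary map $0_!\one\to j_!\one[1]$ accounts for the failure of full faithfulness in \cite[Remark 3.1]{Wang}.
\end{rem}

\section{Properties of $\Four_B$}\label{sect:prop}

\subsection{An equivalence defined on all complexes}
Let $N\in D(V^\vee)$. Applying $q'_!$ to the localization triangle of $\nu'_*N$ gives
\begin{equation}\label{eq:boundary}
p'_!N\to q'_!\nu'_*N\to i'^*\nu'_*N\xrightarrow{\ \partial_N\ }p'_!N[1].
\end{equation}
The map $\partial_N$ goes from the cohomology of the orbits near infinity to their cohomology with compact support. Let $\widetilde D(V^\vee)$ be the $\infty$-category of pairs $(N,\sigma)$, where $\sigma$ is a section of $\partial_N$. As usual, a section includes a homotopy $\partial_N\sigma\simeq\id$.

\begin{thm}\label{thm:all}
The functor $\Four_{V/S,B}$ lifts to an equivalence $D(V)\to\widetilde D(V^\vee)$. In particular, $N$ lies in the essential image of $\Four_{V/S,B}$ if and only if $\partial_N$ has a section.
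\end{thm}
\begin{proof}
The functor $\nu_!$ identifies $D(V)$ with the kernel of $i^*$, which is the left orthogonal of the image of $i_*$. By Lemma \ref{lem:swap}, the functor $T\nu_!$ identifies $D(V)$ with the left orthogonal of the image of $q'^!$, which is the kernel of $q'_!$. Under this identification $F$ becomes $\nu'^*$.

By gluing \cite[\S A.8]{Lurie}, $D(\eW^\vee)$ is equivalent to the $\infty$-category of triples
\[ (N,\ A,\ \alpha:A\to i'^*\nu'_*N), \]
where an object $K$ corresponds to $N=\nu'^*K$ and $A=i'^*K$. Apply $q'_!$ to the map of localization triangles induced by $K\to\nu'_*N$. This shows that $q'_!K$ is the fiber of $\partial_N\alpha:A\to p'_!N[1]$. Hence $q'_!K=0$ if and only if $\partial_N\alpha$ is an isomorphism. The triples with this property form the $\infty$-category $\widetilde D(V^\vee)$, via $\sigma=\alpha\circ(\partial_N\alpha)^{-1}$.
\end{proof}

\subsection{Monodromic complexes}
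Since $p'^*$ is conservative, \eqref{eq:boundary} and Lemma \ref{lem:Theta} show that $\partial_N$ is invertible exactly when $\Theta^+N=0$. In that case the section is unique and can be forgotten.

\begin{thm}\label{thm:mon}
(i) The functors $F$ and $G$ restrict to quasi-inverse equivalences between $\ker\Theta^-\subset D(V)$ and $\ker\Theta^+\subset D(V^\vee)$.
\smallskip

\noindent(ii) They restrict further to quasi-inverse equivalences between $D_\mon(V)$ and $D_\mon(V^\vee)$.
\smallskip

\noindent(iii) They induce quasi-inverse equivalences between the quotients $D(V)/D_\mon(V)$ and $D(V^\vee)/D_\mon(V^\vee)$. Moreover, $F$ is conservative on $D(V)$.
\end{thm}

We first check that the subcategories in (ii) are preserved.

\begin{lem}\label{lem:preserve}
The functors $F$ and $G$ preserve weak equivariance.
\end{lem}
\begin{proof}
Let $\tilde F$ and $\tilde G$ be the functors attached to the bundle $\Gm\times V$ over $\Gm\times S$. Base change and the projection formula give $\tilde F\pr_2^*\cong\pr_2^*F$ and $\pr_{2!}\tilde F\cong F\pr_{2!}$. Taking right adjoints in the latter, and using $\pr_2^!\cong\pr_2^*(1)[2]$, we get $\tilde G\pr_2^*\cong\pr_2^*G$.

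Let $g_n$ be the automorphism $(\lambda,x)\mapsto(\lambda,\lambda^nx)$ of either bundle, so that $\theta(n)=\pr_2\circ g_n$. The pairing is invariant under $(g_n,g_{-n})$. Hence $g_n^*\tilde F\cong\tilde Fg_{-n}^*$, and the same holds for $\tilde G$. If $\theta(n)^*M\cong\pr_2^*M$, then
\[ \theta(n)^*F(M)\cong\tilde F(\theta(-n)^*M)\cong\tilde F(\pr_2^*M)\cong\pr_2^*F(M), \]
and likewise for $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mon}]
Any adjunction restricts to an equivalence between the objects with invertible unit and the objects with invertible counit. So (i) follows from Theorem \ref{thm:inv}.

Suppose that $\theta(n)^*M\cong\pr_2^*M$. Pulling this isomorphism back along $(\lambda,t,v)\mapsto(\lambda^{\pm1},t^{\pm1}v)$, we see that $\theta(\pm1)^*M$ satisfies the hypothesis of Lemma \ref{lem:contract}. Thus both $\Theta^+$ and $\Theta^-$ vanish on $D_\mon$, and (ii) follows from (i) and Lemma \ref{lem:preserve}.

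By Lemma \ref{lem:preserve} the adjunction descends to the quotients. There its unit and counit are invertible, because $\Theta^\pm$ takes values in $D_\mon$ by Lemma \ref{lem:Theta}. Finally, if $F(M)=0$ then $M\cong\Theta^-M$ lies in $D_\mon(V)$, so $M=0$ by (ii).
\end{proof}

\section{The converse for constructible complexes}\label{sect:conv}

Fix a field or an excellent Dedekind ring in which the prime $\ell$ is invertible. In this section $S$ is a scheme of finite type over it, and $V$ is an ordinary vector bundle. We take \'etale sheaves with coefficients in $R$, where $R$ is a finite commutative ring killed by a power of $\ell$ or an algebraic extension of $\bbQ_\ell$. Purity gives an exact triangle
\[ R\to B\to1_*R(-1)[-1], \]
so the formation of $B$ and of $F$ commutes with any base change on $S$. By this triangle and \cite[Th.~finitude]{SGA4h}, the functors $F$, $G$ and $\Theta^\pm$ preserve $D^b_c$.

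We say that a complex on $\Gm$ over an algebraically closed field is \emph{tame lisse} if its cohomology sheaves are lisse, and tamely ramified at $0$ and $\infty$. Following Verdier \cite{Verdier}, we call $M\in D^b_c(V)$ \emph{monodromic} if its pullback along $t\mapsto tv$ is tame lisse for every geometric point $v$ of $V$. These complexes form a subcategory $D^b_\mon(V)$. Over a field it is the category considered in \cite{Wang}. For $\ell$-adic coefficients it allows eigenvalues of monodromy of infinite order. We write $F^\vee=\Four_{V^\vee/S,B}$.

\begin{thm}\label{thm:conv}
The functor $F=\Four_{V/S,B}$ restricts to an equivalence $D^b_\mon(V)\to D^b_\mon(V^\vee)$ with quasi-inverse $G$. For $M\in D^b_c(V)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is monodromic.
\item[(ii)] The unit $M\to GF(M)$ is an isomorphism.
\item[(iii)] For all $a,b\in\bbZ$, the functor $F$ induces a bijection
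\[ \Hom(M,M(a)[b])\to\Hom(F(M),F(M)(a)[b]). \]
\item[(iv)] For every $n\ge1$, there is $M_n\in D^b_c(V)$ with $M\cong(F^\vee F)^n(M_n)$.
\end{enumerate}
\end{thm}

The main point is that (iii) implies (i). For a non-monodromic $M$ we need a nonzero map from $M$ to a shifted twist of $\Theta^-M$, whereas the map in Theorem \ref{thm:inv} goes in the opposite direction. We get around this by using the unipotent local systems $L_n$ on $\Gm$ defined in \S\ref{sect:Ln}. The sheaf $L_n$ is an iterated extension of $R,R(1),\dots,R(n-1)$.

\begin{lem}\label{lem:orth}
Let $M\in D^b_c(V)$ and $P=\theta(-1)^*M$. Condition (iii) is equivalent to
\begin{equation}\label{eq:orth}
\Hom(M,\Theta^-M(a)[b])=0\quad\text{for all }a,b\in\bbZ.
\end{equation}
It implies that every morphism $\pr_{2!}(L_n\otimes P)\to\omega(L_n\otimes P)$ is zero, for every $n$.
\end{lem}
\begin{proof}
By adjunction, the map in (iii) is obtained by applying $\Hom(M,-)$ to the unit $M(a)[b]\to GF(M)(a)[b]$. So the first claim follows from Theorem \ref{thm:inv}.

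Assume \eqref{eq:orth}, and let $X=\Theta^-M(a)[b]$. We have $\theta(1)^*X\cong\pr_2^*X$ by Lemma \ref{lem:Theta}. Using the automorphism $(t,v)\mapsto(t,tv)$ in the second step, we get
\begin{align*}
\Hom(\pr_{2!}P,X)&\cong\Hom(\theta(-1)^*M,\pr_2^*X(1)[2])\\
&\cong\Hom(\pr_2^*M,\theta(1)^*X(1)[2])\\
&\cong\Hom(M,\pr_{2*}\pr_2^*X(1)[2])\\
&\cong\Hom(M,X(1)[2]\oplus X[1])=0.
\end{align*}
Now $\pr_{2!}(L_n\otimes P)$ is an iterated extension of twists of $\pr_{2!}P$, and $\omega(L_n\otimes P)$ is an iterated extension of twists of $\Theta^-M$. The second claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Apply Proposition \ref{prop:family} to $\theta(\pm1)^*M$. It shows that, for either sign, a constructible $M$ is monodromic if and only if $\Theta^\pm M=0$. The same holds on $V^\vee$. The first assertion now follows from Theorem \ref{thm:mon}(i), and the equivalence of (i) and (ii) from Theorem \ref{thm:inv}. The first assertion shows that (i) implies (iv), and (ii) implies (iii) by adjunction.

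Assume (iii). By Lemma \ref{lem:orth}, the complex $\theta(-1)^*M$ satisfies condition (3) of Proposition \ref{prop:family}. Hence $M$ is monodromic.

Assume (iv), and let $v$ be a geometric point of $V$. After base change we may suppose that $S=\spec k$ with $k$ algebraically closed and $v\in V(k)$. By \cite[Theorem 2.1]{Wang}, the functor $F^\vee F$ is isomorphic to $j^*B*(-)(-d)[1]$, where $L*M=\theta(1)_!(L\boxtimes M)$. Convolution commutes with pullback along $t\mapsto tv$. Let $Q$ and $Q_n$ be the pullbacks of $M$ and $M_n$ along this map. Then $Q\cong(j^*B)^{*n}*Q_n$ up to shift and twist. In the notation of Lemma \ref{lem:curve}, part (3) of that lemma gives
\[ r(Q)=r(Q_n)+n\,w(Q)\ge n\,w(Q). \]
This holds for all $n$, so $w(Q)=0$. By part (1), $Q$ is tame lisse, which proves (i).
\end{proof}

\begin{cor}
Among the full subcategories of $D^b_c(V)$ stable under shifts and Tate twists, $D^b_\mon(V)$ is the largest on which $\Four_{V/S,B}$ is fully faithful. It contains the category $\eC_V=\{M\in D^b_c(V):p_!M=0\}$ of \cite[Proposition 3.6]{Wang}.
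\end{cor}
\begin{proof}
The first statement is immediate from the theorem. If $p_!M=0$, then \eqref{eq:orth} holds by adjunction, since $\Theta^-M$ lies in the essential image of $p^!$.
\end{proof}

\section{Relation to other transforms in characteristic $0$}\label{sect:char0}

Let $S=\spec k$ with $k$ algebraically closed, and suppose that the ring $R$ of \S\ref{sect:conv} is a field. In positive characteristic, and for $R$ large enough, the Fourier--Deligne transform extends the monodromic equivalence to all of $D^b_c(V)$ \cite[\S4]{Wang}. Any such extension sends $0_!R$ to $F(0_!R)=R[d]$. In characteristic $0$ this requirement alone is an obstruction, whether or not the functor is given by a kernel.

\begin{thm}\label{thm:nogo}
Assume that $k$ has characteristic $0$. Let $\eT\subset D^b_c(V)$ be a full triangulated subcategory containing $0_!R$. Let $\Phi:\eT\to D^b_c(V^\vee)$ be a fully faithful $R$-linear triangulated functor sending $0_!R$ to a shift of the constant sheaf $R$. Then $\chi_c(V-\{0\},M)$ is even for every $M\in\eT$.

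In particular, $\eT$ does not contain $v_!R$ for any nonzero $v\in V(k)$. Hence for $d>0$ the monodromic Fourier transform has no fully faithful $R$-linear triangulated extension to $D^b_c(V)$.
\end{thm}

For $K,L\in D^b_c(X)$ on a variety $X$ over $k$, put $\chi(K,L)=\sum_b(-1)^b\dim\Hom(K,L[b])$.

\begin{lem}\label{lem:parity}
In characteristic $0$, we have $\chi(K,R)=\chi_c(X,K)$ and $\chi(K,K)\equiv\chi(K,R)\pmod2$.
\end{lem}
\begin{proof}
We use two standard facts in characteristic $0$, both of which follow from comparison with the complex topology (see also \cite{Illusie, Laumon81}). First, the Euler characteristics with and without compact support agree. Second, $\chi_c(Z,\eF)=\chi_c(Z)\operatorname{rank}\eF$ for $\eF$ lisse on a connected variety $Z$.

Applying the first fact to $X$ and to $X-\{x\}$, we see that the stalk and the costalk of $L$ at a closed point $x$ have the same Euler characteristic. So the stalks of $L$ and of its Verdier dual $\mathbb DL$ have the same Euler characteristics. Choose a stratification by connected $X_\alpha$ on which $K$ and $\mathbb DL$ have lisse cohomology sheaves, and choose closed points $x_\alpha\in X_\alpha$. Since $\mathrm{RHom}(K,L)$ is dual to $\Gamma_c(X,K\otimes\mathbb DL)$, the second fact gives
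\[ \chi(K,L)=\sum_\alpha\chi_c(X_\alpha)\,\chi(K_{x_\alpha})\,\chi(L_{x_\alpha}). \]
Take $L=R$ and $L=K$ with a common stratification, and use $m^2\equiv m\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}]
By Lemma \ref{lem:parity} on $V$ and on $V^\vee$, we have modulo $2$
\[ \chi_c(V,M)\equiv\chi(M,M)=\chi(\Phi M,\Phi M)\equiv\chi(\Phi M,R)\equiv\chi(M,0_!R)=\chi(0^*M). \]
The difference of the two outer terms is $\chi_c(V-\{0\},M)$. For $M=v_!R$ with $v\ne0$ it equals $1$.
\end{proof}

\appendix

\section{The functor $\omega$}

Here we collect the vanishing criteria for $\omega=h_*j_!$ used above. The first holds in any topological weave.

\begin{lem}\label{lem:contract}
Let $P\in D(\Gm\times Y)$ and $n\ge1$. Suppose that the pullbacks of $P$ to $\Gm\times\Gm\times Y$ along $(\lambda,t,y)\mapsto(\lambda^nt,y)$ and along $(\lambda,t,y)\mapsto(t,y)$ are isomorphic. Then $\omega(P)=0$.
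\end{lem}
\begin{proof}
On $\bbA^1\times\bbA^1\times Y$, put $g(\lambda,t,y)=(\lambda,y)$ and $\tau(\lambda,t,y)=(\lambda,\lambda^nt,y)$, so that $g\tau=g$. Let $K$ be the pullback of $j_!P$ along $(\lambda,t,y)\mapsto(t,y)$. The object $\tau^*K$ vanishes on $\lambda=0$ and is isomorphic to $K$ on $\lambda\ne0$. So there is a map $\beta:\tau^*K\to K$ which is invertible on $\lambda\ne0$. Consider
\[ e:g_*K\to g_*\tau_*\tau^*K=g_*\tau^*K\xrightarrow{g_*\beta}g_*K. \]
By smooth base change $g_*K\cong h^*\omega(P)$. By homotopy invariance, $e=h^*e_0$ for an endomorphism $e_0$ of $\omega(P)$. Over $\lambda\ne0$ both $\tau$ and $\beta$ are invertible, so restricting to $\lambda=1$ shows that $e_0$ is invertible.

Let $0^*$ denote restriction to $\lambda=0$. The base change map $0^*g_*K\to h_*0^*K$ is an isomorphism, since it is identified with the identity of $\omega(P)$. Its composite with $0^*g_*\beta$ factors through $h_*0^*\tau^*K=0$. Hence $e_0=0$, and so $\omega(P)=0$.
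\end{proof}

\subsection{Complexes on one orbit}\label{sect:Ln}
From now on we use the coefficients of \S\ref{sect:conv}. The $\ell$-power roots of the coordinate form a $\bbZ_\ell(1)$-torsor on $\Gm$ over $\bbZ[1/\ell]$. Let $J$ be the augmentation ideal of $\bbZ_\ell[[\bbZ_\ell(1)]]$, and let $L_n$ be the local system associated with this torsor and the module $(\bbZ_\ell[[\bbZ_\ell(1)]]/J^n)\otimes R$. It is filtered with graded pieces $R,R(1),\dots,R(n-1)$. On a geometric fiber it is $R[x]/x^n$, with a generator of $\bbZ_\ell(1)$ acting by $1+x$.

For a finitely generated $R$-module $E$, let $|E|$ be its length as an abelian group if $R$ is finite, and its dimension otherwise. Let $k$ be algebraically closed and let $\bar\zeta$ be a geometric generic point of $\mathbb G_{m,k}$. For $P\in D^b_c(\mathbb G_{m,k})$, put
\[ w(P)=\sum_m|H^m\omega(P)|,\qquad r(P)=\sum_m|\eH^m(P)_{\bar\zeta}|. \]
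Part (1) of the next lemma is well known for perverse sheaves (cf.~\cite{GL, Katz}).

\begin{lem}\label{lem:curve}
Let $P\in D^b_c(\mathbb G_{m,k})$.
\begin{enumerate}
\item We have $w(P)=0$ if and only if $P$ is tame lisse.
\item If the map $\Gamma_c(\Gm,L_n\otimes P)\to\omega(L_n\otimes P)$ forgetting supports at $\infty$ is zero, then $n\,w(P)\le2r(P)$.
\item We have $w(j^*B*P)=w(P)$ and $r(j^*B*P)=r(P)+w(P)$.
\end{enumerate}
\end{lem}
\begin{proof}
A sheaf on an affine curve has cohomology only in degrees $0$ and $1$. So the hypercohomology spectral sequence on $\bbA^1$ degenerates, and $w(P)=\sum_mw(\eH^mP)$.

The cone of $\Gamma_c(\Gm,P)\to\omega(P)$ is $\Gamma(I,P_{\bar\zeta})$, where $I$ is the inertia group at $\infty$. The kernel $I'$ of $I\to\bbZ_\ell(1)$ has pro-order prime to $\ell$. Hence for a representation $E$, the complex $\Gamma(I,E)$ is
\begin{equation}\label{eq:inertia}
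E^{I'}\xrightarrow{\ \gamma-1\ }E^{I'},
\end{equation}
where $\gamma$ generates $\bbZ_\ell(1)$. In particular its Euler characteristic is zero.

Let $\eF$ be a constructible sheaf on $\Gm$. Let $\chi_c(\eF)$ be its Euler characteristic with compact support, and let $s(\eF)$ be the size of its module of sections with finite support, both measured by $|\cdot|$. A section of $j_!\eF$ vanishes near $0$, so it has finite support. Thus $|H^0\omega(\eF)|=s(\eF)$, and
\begin{equation}\label{eq:w}
w(\eF)=2s(\eF)-\chi_c(\eF).
\end{equation}
The Grothendieck--Ogg--Shafarevich formula \cite[Expos\'e X]{SGA5} reads
\begin{equation}\label{eq:GOS}
-\chi_c(\eF)=\sum_{x\in\Gm(k)}\bigl(r(\eF)-|\eF_x|\bigr)+\sum_{x\in\bbP^1(k)}\sw_x(\eF).
\end{equation}
For finite $R$, the Swan conductor here is the sum of those of the $\mathbb F_\ell$-sheaves $\ell^m\eF/\ell^{m+1}\eF$.

(1) If $\eF$ is tame lisse, then $s(\eF)=\chi_c(\eF)=0$, so $w(\eF)=0$. Conversely, suppose $w(\eF)=0$. Then $s(\eF)=\chi_c(\eF)=0$. The maps $\eF_x\to\eF_{\bar\zeta}$ are therefore injective, so every term on the right of \eqref{eq:GOS} is nonnegative and must vanish. Thus $\eF$ is tame lisse.

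(2) The sheaf $L_n$ is locally free of rank $n$ and unipotent, so tensoring with it multiplies both $s$ and $\chi_c$ by $n$. By \eqref{eq:w}, $w(L_n\otimes P)=n\,w(P)$. On the other hand, $I'$ acts trivially on $R[x]/x^n$, and this module is generated by $1$ under $\gamma$. So the cokernel of $\gamma-1$ on $R[x]/x^n\otimes E^{I'}$ is a quotient of $1\otimes E^{I'}$. The kernel has the same size as the cokernel. By \eqref{eq:inertia}, the total cohomology of $\Gamma(I,(L_n\otimes P)_{\bar\zeta})$ has size at most $2r(P)$, whatever $n$ is. If the map forgetting supports is zero, then the cohomology of $\omega(L_n\otimes P)$ injects into it.

(3) The purity triangle for $B$ gives a triangle $R*P\to j^*B*P\to P(-1)[-1]$. The complex $R*P$ is constant, so it is killed by $\omega$. This proves the first equality.

Let $x\in\Gm(k)$ be a point near which $P$ and $j^*B*P$ have lisse cohomology sheaves, and let $u_x$ be the inclusion of $\Gm-\{x\}$ in $\Gm$. By base change,
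\[ (j^*B*P)_x\cong\Gamma_c(\Gm,P\otimes u_{x*}R)\cong\Gamma_c(\Gm,u_{x*}u_x^*P)\cong\Gamma(\bbP^1-\{x\},\bar\jmath_!P), \]
where $\bar\jmath$ is the inclusion of $\Gm$ in $\bbP^1$. Since $\bbP^1-\{x\}$ is affine, the spectral sequence again degenerates, and it suffices to compute the size of the right hand side when $P$ is a sheaf $\eF$. In that case $H^0$ has size $s(\eF)$. The triangle $\eF\to u_{x*}u_x^*\eF\to x_*\eF_x(-1)[-1]$ shows that the Euler characteristic is $\chi_c(\eF)-r(\eF)$. So the total size is $2s(\eF)-\chi_c(\eF)+r(\eF)=w(\eF)+r(\eF)$.
\end{proof}

\subsection{Families of orbits}
Let $Y$ be a scheme of finite type over the base ring of \S\ref{sect:conv}. The functor $\omega$ need not commute with base change on $Y$. Nevertheless, its vanishing is a condition on the fibers.

\begin{prop}\label{prop:family}
For $P\in D^b_c(\Gm\times Y)$, the following are equivalent:
\begin{enumerate}
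\item For every geometric point $y$ of $Y$, the fiber $P_y$ is tame lisse.
\item $\omega(P)=0$.
\item For every $n$, the natural map $\phi_n:h_!j_!(L_n\otimes P)\to h_*j_!(L_n\otimes P)$ is zero.
\end{enumerate}
\end{prop}
\begin{proof}
If (2) holds, then the target of $\phi_n$ vanishes, because it is an iterated extension of twists of $\omega(P)$. So (2) implies (3).

Assume (3). The map forgetting supports on the fiber at $y$ is the composite
\[ \Gamma_c(\Gm,L_n\otimes P_y)\cong(h_!j_!(L_n\otimes P))_y\xrightarrow{\ \phi_n\ }\omega(L_n\otimes P)_y\to\omega(L_n\otimes P_y), \]
whose last arrow is the base change map. It is therefore zero. Lemma \ref{lem:curve}(2) gives $n\,w(P_y)\le2r(P_y)$ for all $n$. Hence $w(P_y)=0$, and (1) follows from Lemma \ref{lem:curve}(1).

Assume (1). To prove (2) we may suppose that $P$ is a sheaf and that $Y$ is reduced and nonempty. For $U\subset Y$ open, let $P_U$ be the extension by zero of the restriction of $P$ to $\Gm\times U$. The functor $\omega$ commutes with direct image from closed subschemes of $Y$. By noetherian induction, it is thus enough to find a nonempty $U$ with $\omega(P_U)=0$. Let $\eta$ be a generic point of $Y$. We will only use (1) at $\eta$.

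Suppose first that $R$ is finite. The lisse sheaf $P_\eta$ becomes geometrically constant on a Kummer cover of some degree $n$ invertible at $\eta$. So it is pulled back from $B\mu_{n,\eta}$, which is the quotient of $\mathbb G_{m,\eta}$ by the action $\lambda\cdot t=\lambda^nt$. Hence $P_\eta$ satisfies the hypothesis of Lemma \ref{lem:contract}. The isomorphism in that hypothesis spreads out to a neighborhood $U$ of $\eta$ and extends by zero. The lemma gives $\omega(P_U)=0$.

In the $\ell$-adic case, choose a torsion-free constructible model $P_0$ of $P$ over the ring of integers of a finite extension of $\bbQ_\ell$. Over $\eta$ there is a lisse model $P_1$, and after scaling we have $\ell^mP_{0,\eta}\subset P_1\subset P_{0,\eta}$ for some $m$. Spread out $P_1/\ell^mP_{0,\eta}$ to a subsheaf of $P_0/\ell^mP_0$ over a neighborhood $U$ of $\eta$, and let $P'$ be its preimage in $P_0$. Then $P'$ is a torsion-free model of $P$ over $U$, and $P'/\ell P'$ satisfies (1) at $\eta$. By the finite case, $\omega(P'_U/\ell P'_U)=0$ after shrinking $U$. Since $\omega(P'_U)$ is constructible, it vanishes by Nakayama's lemma, and so does $\omega(P_U)$.
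\end{proof}

\end{document}
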